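\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{fed}[thm]{\textbf{Definition}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\JP}{\underrightarrow{H}\underleftarrow{T}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Symplectic Tate homology over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

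\begin{abstract}
Let $W$ be a Liouville domain of dimension $2n$ with $c_1(W)=0$.
Albers, Cieliebak and Frauenfelder proved a fixed point theorem for its
symplectic Tate homology over $\Q$. We refine it to a localization theorem
over $\Z_p$ for every odd prime $p\geq n$, with no further hypothesis on the
tangent bundle. Localization divides the action by $p$ and multiplies the
$i$-th higher BV operator by $p^i$. In particular, Tate homology with
coefficients in $\Z/p^k$ is computed by $k$ operators on the unfiltered Floer
complex. For smaller odd primes the same holds when a characteristic class
vanishes. The main point is that the Euler class correction to localization
is a circle transfer, so that only its reduction modulo $p$ matters.
\end{abstract}

\maketitle
\parindent=0pt
\parskip=4pt

\section{Introduction}

Albers, Cieliebak and Frauenfelder \cite{ACF} and, independently, Zhao
\cite{Zh} introduced the Jones--Petrack version $\JP(W)$ of symplectic Tate
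homology and proved the fixed point property
\begin{equation}\label{eq:ACF}
 \JP_*(W;\Q)\cong H_{*+n}(W,\p W;\Q)\otimes\Q[u,u^{-1}].
\end{equation}
Over $\Z$ this fails already for the ball \cite[Proposition 5.1]{ACF}.
C\^ot\'e and Kartal \cite{CK} recover torsion in the homology of $W$ by
passing to other cohomology theories. Here we study $\JP(W)$ itself at a
prime $p$. The relevant fixed points are then those of $\Z/p\subset S^1$,
namely the $p$-fold covered loops.

Two approaches to such a localization are known. The equivariant pants
product of Seidel \cite{Se} and Shelukhin--Zhao \cite{SZ} needs no hypothesis
on $TW$, but it computes only the reduction modulo $p$. Direct localization
\cite{SS,La,BLM} leads to the ordinary Floer homology of the fixed set when
the normal directions are trivialized. The closest result of this kind is
Rezchikov's cyclotomic structure \cite{Re}, which retains the actions of all
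the groups $\Z/p^k$. It assumes that the equivariant polarization class
vanishes, as it does when $TW$ is a complexification. We show that for
homology no such assumption is needed once $p$ is odd and $p\geq n$.

Let us fix notation. Suppose that $\tau>0$ is not the period of a Reeb orbit
on $\p W$. Symplectic homology below $\tau$ is computed by a finitely
generated free graded abelian group $C^\tau$ with operators $\delta_i$ of
degree $2i-1$ such that $\sum_{i\geq0}u^{-i}\delta_i$ squares to zero
\cite{BO2}. Here $|u|=2$, $\delta_0$ is the Floer differential, and
$\delta_1$ induces the BV operator $\Delta$. Such an object is called an
{\em $S^1$-complex}. Let $C$ be the telescope of the $C^\tau$ as
$\tau\to\infty$. For an integer $m$ and a ring $R$ put
$$
 T^\tau_{[m]}(R):=H\Bigl(C^\tau\otimes R[u,u^{-1}],\
 \sum_{i\geq0}m^iu^{-i}\delta_i\Bigr).
$$
The comparison with the Borel model in \cite[Proposition 4.2]{ACF} respects
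the action filtration and gives
$\JP(W;R)=\varinjlim_\tau T^\tau_{[1]}(R)$. We write $\Z_p$ for the $p$-adic
integers, and we call $\tau$ {\em admissible} if $p\tau$ is not a period.

\begin{thm}\label{thm:main}
Let $W$ be a Liouville domain of dimension $2n$ with $c_1(W)=0$, and let $p$
be an odd prime. There is a characteristic class $b_p(W)$ of $TW$ with the
following properties.

(a) It vanishes if $H^{2+2m(p-1)}(W;\F_p)=0$ for all $m\geq1$. In particular
it vanishes if $p\geq n$, or if $W$ is Weinstein and $2p>n$. It also vanishes
if $[TW]-[\overline{TW}]\in K(W)$ has finite order prime to $p$.

(b) If $b_p(W)=0$, then for admissible $\tau$ there are isomorphisms of graded
$\Z_p[u,u^{-1}]$-modules
$$
 T^{p\tau}_{[1]}(\Z_p)\cong T^\tau_{[p]}(\Z_p)
$$
which commute with the maps increasing $\tau$. Hence
$$
 \JP(W)\otimes\Z_p\cong H\bigl(C\otimes\Z_p[u,u^{-1}],\
 \delta_0+pu^{-1}\delta_1+p^2u^{-2}\delta_2+\cdots\bigr).
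$$
(c) If $b_p(W)=0$, then for every $k\geq1$
$$
 \JP(W;\Z/p^k)\cong H\Bigl(C\otimes\Z/p^k[u,u^{-1}],\
 \sum_{i<k}p^iu^{-i}\delta_i\Bigr).
$$
Here $C$ may be replaced by any quasi-isomorphic $S^1$-complex of free
$\Z$- or $\Z_{(p)}$-modules, without regard to the action filtration.
\end{thm}

{\em Remark. }
The isomorphisms that we construct are not canonical. For odd $p$ with
$b_p(W)\neq0$ we still prove a localization formula
(Proposition~\ref{prop:loc}), but it contains Euler classes, and we do not
know whether they can be removed. For $p=2$ see (4) below.
\medskip

Here are some consequences and examples.

(1) The theorem contains \eqref{eq:ACF}. Given a non-period $\sigma$, take an
odd $p\geq n$ such that $\sigma/p$ is smaller than all periods. Below this
level $C^\tau$ is a Morse complex and $\delta_i=0$ for $i>0$. So (b) shows
that $H_{*+n}(W,\p W)[u,u^{-1}]\to T^\sigma_{[1]}(\Z)$ becomes an isomorphism
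over $\Z_p$, and hence over $\Q$.

(2) For $k=1$, part (c) reads $\JP(W;\F_p)\cong SH(W;\F_p)[u,u^{-1}]$, which
is a form of the theorem of \cite{SZ}. If $SH(W;\Z_{(p)})$ is free, the
homological perturbation lemma gives a model with $\delta_0=0$, so that
$$
 \JP(W;\Z/p^2)\cong H\bigl(SH(W;\Z/p^2)[u,u^{-1}],\ pu^{-1}\Delta\bigr).
$$
The last sentence of (c) has no rational analogue: for the ball, $C$ is
acyclic while \eqref{eq:ACF} is nonzero.

(3) All odd primes are covered for Liouville domains of dimension at most
$6$, for Weinstein domains of dimension at most $10$, and for stably
polarized domains. Section~\ref{ss:grass} gives an affine variety for which
no multiple of $TW$ is stably polarized and all $p\geq5$ are covered.

(4) Granting the filtered equivariant form of Viterbo's isomorphism, the
first isomorphism in (b) fails for $p=2$ and $W=D^*\C P^2$; see
Section~\ref{ss:two}.
\medskip

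The proof has three parts. First, we impose finitely many Fourier constraints
on Floer cylinders. This does not change Tate homology, and it leaves only
$p$-fold covers, counted with the Euler class of an obstruction bundle. This
step is a form of virtual localization \cite{GP}; a finite cutoff of normal
modes also appears in \cite{BLM}. Second, the obstruction bundles define a
class in $K^1$, as in \cite{CJS}, and the index theorem identifies it with a
circle transfer. A related rational use of the index theorem is made in
\cite{BP}. Third, the Tate Euler class of \cite{AFG,CL} is a map of spectra,
so it commutes with the transfer. This reduces the equivariant problem over
$\Z_p$ to a non-equivariant problem on $W$ modulo $p$, which is solved by the
symmetry $\mathrm{Aut}(\Z/p)$. The resulting trivialization plays the role
that the $p$-adic Gamma class plays in the conjectures of \cite{BPS,BLP} on
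closed manifolds, although we prove no comparison.

\section{Algebraic preliminaries}\label{sec:alg}

From now on $R=\Z_{(p)}$, and $D(R)$ is its derived $\infty$-category. The
prime $p$ is odd except in Section~\ref{ss:two}.

\subsection{Flow categories with coefficients}

A {\em flow category} $\CC$ has a finite partially ordered set of graded
objects. For $a>b$ the morphism space $\CC(a,b)$ is a compact oriented
topological manifold with corners of dimension $|a|-|b|-1$. Its boundary is
the union of the products $\CC(a,c)\times\CC(c,b)$, with the usual coherence
of orientations. The only other morphisms are identities. We write $|\CC|$
for the classifying space.

We recall a construction from \cite{BC,BDHO1,BDHO2}. There are fundamental
chains $m_{ab}$ with $\p m_{ab}=\sum_c\pm m_{ac}m_{cb}$. A functor
$F\colon\CC\to D(R)$ can be represented by a dg module over $C_*(\CC;R)$, and
one sets
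$$
 \Tot(\CC;F):=\Bigl(\bigoplus_aF(a)[|a|],\ \p_F+\sum\pm m_{ab}\Bigr).
$$
This is functorial in $F$, and downward closed sets of objects give
subcomplexes. For the constant functor $R$ it is the Floer complex. For the
Morse flow category of a closed manifold and a dg local system $F$, it
computes homology with coefficients in $F$, naturally in $F$.

\subsection{Euler coefficients}

A {\em bundle system} $O$ on $\CC$ consists of integers $r(a)$ and complex
vector bundles $O(a,b)\to\CC(a,b)$ of rank $r(a)-r(b)$, with associative
isomorphisms $O(xx')\cong O(x)\oplus O(x')$ for composable morphisms. A
section $o$ is {\em coherent} if $o(xx')=(o(x),o(x'))$.

Let $\VV$ be the $\infty$-category whose objects are the integers and whose
morphisms $r\to r'$ are complex vector spaces of dimension $r-r'$. It is
symmetric monoidal under direct sum, and a bundle system gives a functor
$\CC\to\VV$. The zero section and the Thom isomorphism define a symmetric
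monoidal functor $e\colon\VV\to D(R)$. It sends $r$ to $R[-2r]$ and a vector
space $E$ to
$$
 R[-2r]\to R[-2r]\wedge S^E\simeq R[-2r'].
$$
We put $F_O:=e\circ O$ and $\|a\|:=|a|-2r(a)$.

\begin{lemma}\label{lem:count}
Let $o$ be a coherent section without zeros on $\CC(a,b)$ whenever
$\|a\|\leq\|b\|$. Then $\Tot(\CC;F_O)$ is quasi-isomorphic to the complex
generated by the objects $a$ in degrees $\|a\|$ whose differential counts the
zeros of $o$ with their local degrees. This is compatible with downward
closed sets of objects.
\end{lemma}

\textbf{Proof: }
Let $\mathcal T$ be the dg category of chains on the pairs
$(O(a,b),O(a,b)\setminus0)$, with degrees lowered by the real rank. By the
Thom isomorphism its homology lies in nonnegative degrees. Hence the
connective truncation $\mathcal T'\subset\mathcal T$ is a quasi-equivalence,
and the Thom classes define a dg functor
$\mathcal T'\to H_0\mathcal T\to R$. The functor $F_O$ is the pullback of the
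corresponding module along the zero section. The sections $to$, $0\leq t\leq1$,
form a homotopy of functors, so we may pull back along $o$ instead.

The chain $o_*m_{ab}$ has degree $\|a\|-\|b\|-1$ in $\mathcal T$. It vanishes
if this degree is negative. It is a cycle if the degree is zero, since each
term of its boundary has a factor of negative degree. So all these chains lie
in $\mathcal T'$. Their images in $R$ are the counts of zeros in degree zero
and vanish otherwise. \hfill$\square$

\subsection{Direct systems}

\begin{lemma}\label{lem:compact}
Let $(A^\tau)$ and $(B^\tau)$ be direct systems of finitely generated
$\Z_p$-modules. Suppose that their reductions modulo $p^l$ are isomorphic over
every finite set $I$ of indices, for every $l$. Then the systems are
isomorphic.
\end{lemma}

\textbf{Proof: }
The isomorphisms for the pairs $(l,I)$ form an inverse system of nonempty
finite sets over a directed set. Its limit is nonempty. \hfill$\square$

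\section{Euler classes in Tate cohomology}\label{sec:euler}

\subsection{The characteristic class}

Put $G=\R/p\Z$, $\Gamma=\Z/p\subset G$ and $S^1=G/\Gamma$. Let $q$ be the
character $\theta\mapsto e^{2\pi i\theta/p}$ and let
$U=c_1(q)\in H^2(BG)$. Consider the commutative ring spectra
$$
 \Lambda:=R^{hG}[U^{-1}],\qquad
 \overline\Lambda:=R^{h\Gamma}[U^{-1}].
$$
Their homotopy rings are $R[U^{\pm1}]$ and $\F_p[U^{\pm1}]$. The group $S^1$
acts on $\overline\Lambda$, and the restriction map
$\Lambda\to\overline\Lambda$ is equivariant for the trivial action on
$\Lambda$. Let $\fg$ be the connected cover of the spectrum of units
$gl_1\overline\Lambda$. It has homotopy group $\F_p$ in each positive even
degree and no others.

The space $|\VV|$ is the homotopy quotient of $\Z$ by $\coprod BU(r)$. By
group completion it is $\Omega^\infty\Sigma bu\simeq SU$, where $bu$ is the
fibre of the rank map $ku\to H\Z$. So a bundle system has a class
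$$
 [O]\in bu^1(|\CC|)=[\,|\CC|,SU]\subset K^1(|\CC|).
$$
Let $j$ be prime to $p$. Tensoring with $q^j$ and applying $e$ gives a
symmetric monoidal functor from $\VV$ to $R^{hG}$-modules, which sends a line
to multiplication by $jU$. Over $\Lambda$ all morphisms become invertible. We
obtain an infinite loop map $|\VV|\to BGL_1\Lambda$, and thus maps of spectra
$$
 e_j\colon bu\to gl_1\Lambda,\qquad \bar e_j\colon bu\to\fg.
$$
These are Tate Euler classes as in \cite{AFG,CL}.

By Bott periodicity $BSU=\Omega^\infty\Sigma^2bu$, so $TW$ defines a class
$\omega\in bu^2(W)\subset K(W)$. Let $\psi\colon bu\to bu$ be complex
conjugation. Since conjugation reverses the sign of the Bott class,
$[TW]-[\overline{TW}]$ corresponds to $\alpha:=\omega+\psi\omega$.

\begin{fed}
$\displaystyle b_p(W):=\sum_{j=1}^{(p-1)/2}\bar e_j(\alpha)\in\fg^2(W)$.
\end{fed}

\textbf{Proof of Theorem~\ref{thm:main} (a): }
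The group $\fg^2(W)$ is a finite $p$-group, which gives the last assertion.

The real representations underlying $\overline E\otimes q^j$ and
$E\otimes q^{-j}$ agree. Their orientations differ by $(-1)^{\dim E}$, which
is absorbed by the automorphisms $(-1)^r$ of the objects $R[-2r]$. Hence
$\bar e_j\psi=\bar e_{-j}$. As $\bar e_j$ depends only on $j$ modulo $p$, we
get
$$
 b_p(W)=\sum_{j\in\F_p^\times}\bar e_j(\omega).
$$
The group $\F_p^\times=\mathrm{Aut}(\Gamma)$ acts on $\overline\Lambda$, hence
on $\fg$, and permutes the maps $\bar e_j$. So $b_p(W)$ is invariant. Since
$p-1$ is invertible on $\fg$, the invariants form a cohomology theory. An
element $j$ acts on $\pi_{2i}\fg=\F_pU^{-i}$ by $j^{-i}$, so this theory has
coefficients $\F_p$ in the degrees $2m(p-1)$, $m\geq1$, and no others. The
Atiyah--Hirzebruch spectral sequence now gives the first assertion. Finally,
$H^i(W;\F_p)$ vanishes for $i\geq2n$, and for $i>n$ if $W$ is Weinstein.
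\hfill$\square$

\subsection{Removing Euler coefficients}

For a spectrum $M$ with an $S^1$-action, the norm map
\cite[Corollary I.4.3]{NS} gives a natural {\em transfer}
$$
 \tr\colon M\to M_{hS^1}\to\Sigma^{-1}M^{hS^1}.
$$
Let $\widetilde X\to X$ be a principal circle bundle and let $M$ be the
spectrum of maps from $\widetilde X$ to a spectrum $\mathfrak h$. Then $\tr$
is integration over the fibre,
$\mathfrak h^i(\widetilde X)\to\mathfrak h^{i-1}(X)$. If $S^1$ also acts on
$\mathfrak h$, the target becomes twisted cohomology while the source stays
the same.

Let $\widetilde\CC\to\CC$ be a principal circle bundle over a flow category,
classified by a functor $\CC\to BS^1$. Put
$\DD:=\widetilde\CC_{hG}=\CC\times_{BS^1}BG$. The fibre of $\DD$ over an
object of $\CC$ is $B\Gamma$. Bundle systems $O_1,\dots,O_{(p-1)/2}$ on $\CC$
give a bundle system $O=\bigoplus O_j\otimes q^j$ on $\DD$.

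\begin{prop}\label{prop:untwist}
Suppose that $b_p(W)=0$, and that there are a map
$\ev\colon|\widetilde\CC|\to W$ and an integer $d$ with
$[O_j]=d\cdot\tr(\ev^*\alpha)$ for all $j$. Then for some $\rho$ there is a
natural transformation $F_O\to R[2\rho]$ of functors on $\DD$ whose
restriction to each fibre $B\Gamma$ is a unit times a power of $U$.
\end{prop}

\textbf{Proof: }
The graded spectrum of natural transformations $F_O\to R$ is the limit over
$\CC^{op}$ of $(F_O^\vee)^{h\Gamma}$. This is a finite limit, because the
nerve of $\CC$ has finitely many nondegenerate levels and they are compact
manifolds. So it commutes with inverting $U$.

The functor $\mathcal L:=(F_O^\vee)^{h\Gamma}[U^{-1}]$ inverts all morphisms.
It is therefore a local system on $|\CC|$ of free modules of rank one over
the local system of rings $\overline\Lambda$. By the definition of $e_j$, its
dual arises by extension of scalars from the local system of $\Lambda$-modules
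with class
$$
 \sum_je_j[O_j]=d\cdot\tr\Bigl(\ev^*\sum_je_j(\alpha)\Bigr)
 \in(gl_1\Lambda)^1(|\CC|).
$$
The equality holds because maps of spectra commute with $\tr$. Now apply
naturality of $\tr$ to the equivariant map
$gl_1\Lambda\to gl_1\overline\Lambda$. It shows that the class of
$\mathcal L^\vee$ in twisted cohomology is the transfer of the image of
$d\cdot\ev^*b_p(W)$ in $(gl_1\overline\Lambda)^2(|\widetilde\CC|)$. This is
zero.

So $\mathcal L$ has a section of degree zero which generates every stalk.
For large $\rho$, its product with $U^\rho$ lifts to a natural transformation
$F_O\to R[2\rho]$. The component at $a$ is a nonzero element of
$H^{2\rho+2r(a)}(B\Gamma;R)=\F_pU^{\rho+r(a)}$. \hfill$\square$

\section{Symplectic Tate homology}\label{sec:floer}

In this section we prove Theorem~\ref{thm:main} (b) and (c). We use the
standard analysis of Floer's equation in exact manifolds: compactness and
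exponential decay, unique continuation and transversality \cite{FHS}, and the
fact that regular compactified moduli spaces form a flow category
\cite{BC,BDHO2}.

\subsection{Finite approximations}

Let $V$ be the completion of $W$, and fix a trivialization of $\det TV$. Let
$H=h(r)$ be the convex radial Hamiltonian of \cite[Proposition 4.4]{ACF}. The
group $G$ rotates loops of period $p$ in $V$. The loops fixed by $\Gamma$ are
those of period $1$, and we call them {\em fixed}. For admissible $\tau$ we
consider action per unit time below $rh'(r)-h(r)$, where $h'(r)=\tau$. This
selects Reeb orbits of period less than $p\tau$, and among the fixed loops it
selects the $p$-fold covers of those of period less than $\tau$.

Let $P$ be a closed free $G$-manifold. Equivariant Floer data parametrized by
$P$ and a Morse flow on $P/G$ define Floer homology groups with coefficients
in $R$ \cite{BO1,BO2,Hu}. We write $Y^\tau(P)$ for those of all $p$-periodic
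loops and $Y_0^\tau(P)$ for those of the fixed loops. They are independent of
the data, natural in $\tau$ and for equivariant embeddings, and modules over
$H^*(P/G)$. They have the usual natural Gysin sequences for the unit sphere
bundles of representations. We use
$$
 S^{2N+1}=S\bigl((N+1)q\bigr),\qquad
 P_{k,N}:=S(kq^p)\times S^{2N+1}\ni(w,z).
$$
The second factor makes $G$ act freely. The first factor, a sphere
$S^{2k-1}$, already makes $G/\Gamma$ act freely and does not grow with $N$.

A statement holds {\em in stable degrees} if it holds in the degrees between
$c_0$ and $2N-c_0$, for some $c_0$ independent of $N$.

\begin{lemma}\label{lem:approx}
The following hold in stable degrees, naturally for $\tau$ in a finite set.

(a) $Y^\tau(S^{2N+1})=T^{p\tau}_{[1]}(R)$ and
$Y_0^\tau(S^{2N+1})=T^\tau_{[p]}(R)$.

(b) Let $(Y,T)$ be either of these pairs. If $j<k$ and $p^j$ annihilates the
torsion of $T$, then the cokernel of $Y_d(P_{j,N})\to Y_d(P_{k,N})$ is
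$T_{d+1-2k}/p^{k-j}$.
\end{lemma}

\textbf{Proof: }
(a) The first equality follows by rescaling time, since the Borel complex
over $S^{2N+1}$ is $C^{p\tau}\otimes\langle1,u,\dots,u^N\rangle$. For the
second, pull back the data defining the $\delta_i$ on $C^\tau$ under the
normalization of the map $z\mapsto(z_0^p,\dots,z_N^p)$. This map is
equivariant for $G\to S^1$ and intertwines the linear gradient flows up to a
constant speed. For generic data, a rigid solution counted by $\delta_i$ lies
over a flow line with exactly $i+1$ nonzero coordinates. It has $p^{i+1}$
lifts, hence $p^i$ lifts modulo $\Gamma$. They are regular and have the same
sign, since the map is locally biholomorphic on the relevant $\C P^i$.

(b) In stable degrees $U$ acts invertibly, because the non-equivariant
homology is bounded. The Euler class of $kq^p$ is $(pU)^k$, so the Gysin
sequence gives
$$
 0\to T_{d+1-2k}/p^k\to Y_d(P_{k,N})\to\ker(p^k|T_d)\to0.
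$$
The inclusion $P_{j,N}\subset P_{k,N}$ induces $(pU)^{k-j}$ on the left. On
the right it induces the inclusion, which is bijective by the choice of $j$.
Now apply the snake lemma. \hfill$\square$

\subsection{Floer data and transversality}

Fix $k$ and a finite set of admissible $\tau$. We only consider solutions
below the largest of the corresponding action bounds. On $S^{2k-1}$ use the
negative gradient flow of $f(w)=\sum l|w_l|^2$. For each $N$ lift it to an
invariant flow on $P_{k,N}$ which is Morse--Smale on the quotient and is a
Morse gradient flow on the lens spaces over the critical circles.

Choose equivariant data $(H_{w,t},J_{w,t})$, independent of $z$, with
$H_{w,t}$ a small perturbation of $H$. Near the $l$-th critical circle they
depend only on $t-\arg(w_l)/2\pi$. They have period $1$ in $t$, because
$\Gamma$ fixes $w$. Let $\A_w$ be the action functional on $p$-periodic loops.
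We consider flow lines $(w,z)$ together with solutions
$y\colon\R\times\R/p\Z\to V$ of
\begin{equation}\label{eq:floer}
 \p_sy+\nabla\A_w(y)=\eps\nabla K_{w,z,t}(y).
\end{equation}
Here $K$ is an equivariant compactly supported Hamiltonian, constant along
flow lines near the rest points in $P_{k,N}$. For $w$ near the critical
circles, we require that its $2$-jet vanishes along the periodic orbits.

For $\eps=0$ the equation does not involve $z$. We call its solutions $(y,w)$
{\em trajectories}, and the constant ones {\em rest points}. For generic
$(H_{w,t},J_{w,t})$ the $p$-periodic orbits over the critical circles are
nondegenerate. Moreover, the fixed solutions are regular as $1$-periodic
solutions, both without $z$ and with $z$ for every $N$. These are countably
many conditions, and they can be achieved because $S^1$ acts freely on $w$.
We get flow categories $\CC$ of fixed solutions $(v,w)$ modulo $S^1$, and
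$\MM$ of fixed solutions $(v,w,z)$ modulo $G$. Not dividing by $S^1$ gives a
circle bundle $\widetilde\CC\to\CC$, and forgetting $z$ gives a functor
$\MM\to\DD=\widetilde\CC_{hG}$. The categories $\CC$ and $\DD$ do not depend
on $N$.

Since $G$ acts freely on $z$, variations of $K$ surject onto the cokernel of
the linearized Floer operator at every solution. If $(w,z)$ is constant this
is the argument of \cite[Theorem 5.1]{FHS}. Otherwise $K$ can be varied freely
near a point of the cylinder, unless $(y,w)$ is a rest point, where the
operator is invertible. So for generic $K$ and all $\eps=1/i$ the solutions of
\eqref{eq:floer} modulo $G$ form a flow category $\NN_\eps$.

For small $\mu>0$, and $H_{w,t}-H$ small compared with $\mu$, the function
$$
 \Phi(\gamma,w):=\tfrac1p\A_w(\gamma)+\mu f(w)
$$
has negative derivative along all nonconstant trajectories. Choose a number
$c$, called a {\em level}, between any two consecutive values of $\Phi$ at
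rest points. Every nonconstant trajectory crosses some level $c$, at a unique
time $s_c$. By compactness, for small $\eps$ the solutions of
\eqref{eq:floer} also cross levels only downwards and transversally.

For $j\leq k$, the groups $Y^\tau(P_{j,N})$ and $Y^\tau_0(P_{j,N})$ are
computed by downward closed sets of objects of $\NN_\eps$ and $\MM$, given by
a bound on $\Phi$ and the condition $w\in S^{2j-1}$. We denote the second set
by $\MM^{\tau,j}$.

\subsection{The obstruction bundle}

Embed $V$ into some $\R^m$. For a $p$-periodic loop $\gamma$ let
$\phi(\gamma)\in E$ be the list of its Fourier coefficients of order $l$,
where $0<l\leq L$ and $p\nmid l$. Then $E$ is a representation of $G$ with
$E^\Gamma=0$, and $\phi$ is equivariant. A loop is fixed if and only if
$\phi(\gamma)=0$ for all $L$.

A real representation of $\Gamma$ without invariants has a unique complex
structure for which only the characters $q^j$ with $1\leq j\leq(p-1)/2$
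occur. We always use this structure. Thus $E=\bigoplus E_j\otimes q^j$ with
representations $E_j$ of $S^1$, and the Euler class of $E$ is a unit of $R$
times $U^{\dim E}$.

Call a vector field $\xi$ along a fixed cylinder $v$ {\em normal} if
$\sum_{i\in\Gamma}\xi(s,t+i)=0$. A solution $y$ which is close to its
$\Gamma$-translates can be written as $y=\exp_v\xi$, where $v$ is their centre
of mass and $\xi$ is normal. Transport \eqref{eq:floer} back to $v$ and
subtract the average over $\Gamma$. The term of order zero in $(\xi,\eps)$ is
$1$-periodic and drops out. We obtain
\begin{equation}\label{eq:normal}
 D_v\xi+Q(\xi)=\eps\,\kappa(v,\xi).
\end{equation}
Here $D_v$ is the linearized operator on normal fields, $\kappa(v,0)$ is the
normal part of $\nabla K$, and
$\|Q(\xi)\|_{C^{0,1/2}}\leq\mathrm{const}\,\|\xi\|_{C^{1,1/2}}^2$. For small
$\xi$ the Schauder estimates on unit annuli therefore give
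\begin{equation}\label{eq:schauder}
 \|\xi\|_{C^{1,1/2}}\leq\mathrm{const}\,(\|\xi\|_\infty+\eps).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $y_i=\exp_{v_i}\xi_i$ be solutions with $\eps_i\to0$ which converge to a
broken fixed trajectory. Suppose that $\xi_i\neq0$ and
$\eps_i/\|\xi_i\|_\infty\to0$. Then a nonconstant component $v$ of the limit
carries an exponentially decaying normal field $\xi\neq0$ with $D_v\xi=0$.
Along a subsequence, for every $L$ and every level crossed by this component,
$$
 d\phi(\xi(s_c))=\lim\phi(y_i(s_c))/\|\xi_i\|_\infty.
$$
\end{lemma}

\textbf{Proof: }
Translate so that $|\xi_i|$ is maximal at $s=0$. By \eqref{eq:schauder} and
\eqref{eq:normal}, a subsequence of $\xi_i/\|\xi_i\|_\infty$ converges in
$C^1_{loc}$ to a nonzero bounded solution of $D_v\xi=0$. By nondegeneracy,
the limiting trajectory is not a rest point and $\xi$ decays exponentially.
The formula follows from $\phi(v_i(s))=0$. \hfill$\square$

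For a nonconstant fixed trajectory $x=(v,w)$ consider the Fredholm operator
on normal fields
$$
 L_x\colon W^{1,2}\to L^2\oplus\bigoplus_cE,\qquad
 \xi\mapsto\bigl(D_v\xi,\ (d\phi(\xi(s_c)))_c\bigr),
$$
where $c$ runs over the levels crossed by $x$.

\begin{lemma}\label{lem:cutoff}
If $L$ is large, then all $L_x$ are injective, and every nonconstant
trajectory with $\phi(y(s_c))=0$ at all crossed levels is fixed.
\end{lemma}

\textbf{Proof: }
Suppose that there are counterexamples to the second claim with
$L\to\infty$. Each nonconstant component of a limit passes through a fixed
loop, so it is fixed by unique continuation. Lemma~\ref{lem:limit} gives
$\xi\neq0$ with $D_v\xi=0$ such that all Fourier coefficients of some
$\xi(s_c)$ vanish. This contradicts unique continuation. For the first claim,
apply the same argument to kernel elements of supremum norm one.
\hfill$\square$

Fix such an $L$. It does not depend on $N$. Put $O(x):=\mathrm{coker}\,L_x$,
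and for broken trajectories take the direct sum over the components.

\begin{lemma}\label{lem:bundle}
The spaces $O(x)$ form a bundle system $O=\bigoplus O_j\otimes q^j$ on $\DD$,
where the $O_j$ are bundle systems on $\CC$.
\end{lemma}

\textbf{Proof: }
The dual of $O(x)$ consists of pairs $(\eta,(\lambda_c))$ such that $\eta$
solves the adjoint equation away from the times $s_c$ and jumps by
$d\phi^*\lambda_c$ at $s_c$. By unique continuation, the map to
$(\eta(s_c-0),\lambda_c)_c$ embeds it into
$\bigoplus_c(L^2(\R/p\Z,\R^m)\oplus E)$. For broken trajectories use the
direct sum of these embeddings.

Outside intervals of uniformly bounded length around the $s_c$, a trajectory
is close to a rest point. There $\eta$ satisfies uniform exponential
estimates. Hence, if $x_i\to x$, unit vectors in $O(x_i)^*$ have a subsequence
converging to a unit vector in $O(x)^*$. The dimensions agree, because the
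index is additive and all operators are injective. So the subspaces vary
continuously. Everything is $G$-equivariant, and the decomposition is the one
into isotypic components of $\Gamma$. Since $c_1(W)=0$, the index on each
component is a difference of integers attached to the two ends.
\hfill$\square$

Let $\ell(a)$ be the number of levels below an object $a$. The degrees of a
fixed object in $\MM$ and in $\NN_\eps$ have the same parity, since
$\det(1-A)$ and $\det(1-A^p)$ have the same sign for the linearized return
map $A$. By the index formula we can normalize the function $r$ of $O$ so
that
\begin{equation}\label{eq:degree}
 |a|_\MM-2r(a)=|a|_{\NN_\eps}-2\ell(a)\dim_\C E.
\end{equation}

\subsection{Localization properties}

The next statement does not assume that $b_p(W)$ vanishes.

\begin{prop}\label{prop:loc}
In stable degrees there are isomorphisms
$$
 Y^\tau(P_{j,N})\cong H\bigl(\Tot(\MM^{\tau,j};F_O)\bigr),
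$$
compatible with the maps increasing $\tau$ and $j\leq k$.
\end{prop}

\textbf{Proof: }
{\bf Step 1. }
Define a bundle system $\mathbf E$ on $\NN_\eps$ by taking one copy of $E$
for each crossed level. The functor $F_{\mathbf E}$ is pulled back from the
diagram $\cdots\to R[-2\dim_\C E]\to R$ over $BG$ whose arrows are the Euler
class of $E$. This diagram maps to its last term, so we get a map
\begin{equation}\label{eq:cap}
 \Tot(\NN_\eps;F_{\mathbf E})\to\Tot(\NN_\eps;R).
\end{equation}
For small $\eps$, a solution which crosses no level has constant $(y,w)$, by
nondegeneracy and the condition on $K$. So the objects between two consecutive
levels form the Morse flow category of a disjoint union of lens spaces
$S^{2N+1}/\Gamma$ and spheres $S^{2N+1}$. The lens spaces belong to fixed rest
points and the spheres to the others. On each of these pieces \eqref{eq:cap}
is the cap product with a unit times a power of $U$, and the power does not
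depend on $N$. Its cone is therefore acyclic in stable degrees. The number of
pieces does not depend on $N$ either. Hence \eqref{eq:cap} is an isomorphism
on homology in stable degrees, for each of our downward closed sets.

{\bf Step 2. }
Choose equivariant maps $g_c\colon P_{k,N}\to E$. Define coherent sections of
$\mathbf E$ over $\NN_\eps$ and of $O$ over $\MM$ by
$$
 \sigma_\eps:=\bigl(\phi(y(s_c))-\eps g_c\bigr)_c,\qquad
 o:=\bigl[\kappa(v,0),(g_c)_c\bigr],
$$
where $g_c$ is evaluated at $(w(s_c),z(s_c))$. The section $o$ is continuous
by the exponential estimates in Lemma~\ref{lem:bundle}.

Variations of $(K,g)$ surject onto $O(x)$. Indeed, a pair
$(\eta,(\lambda_c))$ which annihilates all variations of $g$ has
$\lambda_c=0$. Then $\eta$ lies in the cokernel of the linearized Floer
operator, onto which the variations of $K$ surject. So for generic $(K,g)$ the
section $o$ is transverse to zero on every stratum. By \eqref{eq:degree} the
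zero sets of $\sigma_\eps$ and $o$ have the same expected dimension. If it is
negative, $o$ has no zeros. If it is zero, $o$ has finitely many zeros and
they are unbroken.

{\bf Step 3. }
Consider a sequence of zeros of $\sigma_\eps$ which cross some level, with
$\eps\to0$. By coherence it suffices to consider unbroken ones. Every
nonconstant trajectory in a limit satisfies $\phi(y(s_c))=0$, so it is fixed
by Lemma~\ref{lem:cutoff}. In particular, for small $\eps$ such zeros only
connect fixed objects. Write them as $y=\exp_v\xi$. The quotients
$\|\xi\|_\infty/\eps$ are bounded, since otherwise Lemma~\ref{lem:limit} would
give an element in the kernel of some $L_x$. By \eqref{eq:schauder}, on each
component of the limit a subsequence of $\xi/\eps$ converges to a solution of
\begin{equation}\label{eq:linear}
 L_x\xi'=\bigl(\kappa(v,0),(g_c)_c\bigr).
\end{equation}
Thus the limit is a zero of $o$. It follows that for small $\eps$ the section
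$\sigma_\eps$ has no zeros in negative expected dimension. In expected
dimension zero the limit is unbroken, and by exponential decay $\xi/\eps$
converges in all Sobolev norms.

Conversely, substitute $\xi=\eps\xi'$ into \eqref{eq:floer} and
$\sigma_\eps=0$, and divide \eqref{eq:normal} and the constraints by $\eps$.
On Sobolev spaces of high order the resulting system extends in a $C^1$ way
to $\eps=0$. There it says that $(v,w,z)$ lies in $\MM$ and that
\eqref{eq:linear} holds. Its solutions correspond to the zeros of $o$. They
are regular, because $\MM$ is regular, $L_x$ is injective and $o$ is
transverse. The implicit function theorem now gives a bijection between the
zeros of $o$ and those of $\sigma_\eps$ in expected dimension zero, for small
$\eps$.

{\bf Step 4. }
The linearized operator on a $p$-fold cover is the sum of its invariant part
and $D_v$. So the Floer orientations for the periods $p$ and $1$ orient $O$,
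and for this orientation the bijection preserves signs. This orientation and
the complex one are both compatible with linear gluing and with isomorphisms
of linear data. Their ratio is therefore the holonomy of a double cover of the
space of $1$-periodic asymptotic operators on $\C^n$. The cover is equivariant
under the group $LSU(n)\rtimes G$ of changes of trivialization and rotations.
The space is affine and the group is connected, so the cover is equivariantly
trivial. Thus the two orientations agree after changing the signs of some
generators.

Now apply Lemma~\ref{lem:count} to $\sigma_\eps$ and to $o$. The first complex
is the direct sum of the second one and the Morse complexes of the spheres
from Step 1. The latter have no homology in stable degrees. Together with
\eqref{eq:cap} this proves the proposition. \hfill$\square$

\textbf{Proof of Theorem~\ref{thm:main} (b) and (c): }
Proposition~\ref{prop:index} in the appendix verifies the hypothesis of
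Proposition~\ref{prop:untwist}. We obtain a natural transformation
$F_O\to R[2\rho]$ on $\DD$, so $\rho$ does not depend on $N$. Its pullback to
$\MM$ gives compatible maps
$$
 \Tot(\MM^{\tau,j};F_O)\to\Tot(\MM^{\tau,j};R)[2\rho].
$$
On the lens space over each object of $\CC$ this is the cap product with a
unit times a power of $U$. As in Step 1 above, these maps are isomorphisms on
homology in stable degrees. By Proposition~\ref{prop:loc} we get
$$
 Y^\tau_d(P_{j,N})\cong Y^\tau_{0,d-2\rho}(P_{j,N})
$$
in stable degrees, naturally in $j\leq k$ and in $\tau$ from our finite set.

Given this finite set and $l\geq1$, choose $j$ such that $p^j$ annihilates the
torsion of all the groups $T^{p\tau}_{[1]}(R)$ and $T^\tau_{[p]}(R)$. Put
$k=j+l$ and take $N$ large. Lemma~\ref{lem:approx} shows that the two systems
are isomorphic modulo $p^l$ over the finite set, in each parity. Apply
Lemma~\ref{lem:compact} in degrees $0$ and $1$ and extend by periodicity. This
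gives the first assertion of (b). The second follows by taking direct limits.

Both sides of (b) are homologies of complexes of free $\Z_p$-modules, so the
universal coefficient theorem gives the formula in (c). A morphism
$\sum u^{-i}f_i$ of $S^1$-complexes induces the chain map
$\sum_{i<k}p^iu^{-i}f_i$ between the complexes in (c). On the graded pieces of
the $p$-adic filtration this is $f_0$ modulo $p$. So it is a quasi-isomorphism
whenever $f_0$ is. \hfill$\square$

\section{Computations and examples}

\subsection{A domain without polarization}\label{ss:grass}

Let $X$ be the Grassmannian of $3$-planes in $\C^6$ and let $D$ be a smooth
anticanonical divisor. Its complement defines a Weinstein domain $W$ with
$n=9$ and $c_1(W)=0$, so Theorem~\ref{thm:main} applies to all $p\geq5$.

Let $c_i$ be the Chern classes of the dual tautological bundle. Then
$H^6(X;\Q)$ has the basis $c_1^3,c_1c_2,c_3$, and
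$\mathrm{ch}_3(TX)\equiv3c_3$ modulo $c_1$. By the Gysin sequence and the
Lefschetz theorem, the kernel of $H^6(X;\Q)\to H^6(W;\Q)$ is
$c_1H^4(X;\Q)$. Hence $\mathrm{ch}_3(TW)\neq0$, and no positive multiple of
$TW$ is stably a complexification.

\subsection{The prime $2$}\label{ss:two}

Here, and nowhere else, we assume the filtered $S^1$-equivariant chain level
form of Viterbo's isomorphism; see \cite{Vi,Ab}. For $W=D^*\C P^2$ it
identifies $C^\tau$ with the chains on the space $L^\tau$ of loops of energy
below $\tau^2/2$, with coefficients in the sign local system obtained by
transgressing $w_2$.

Normalize the Fubini--Study metric so that prime closed geodesics have length
$1$, and take $\tau=5/4$. These geodesics are the great circles in projective
lines. They form a Morse--Bott manifold $Z$ of index one, and the two
descending directions shrink a circle to its two poles. So $L^\tau$ is
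equivariantly equivalent to $\C P^2\cup(Z\times[-1,1])$. The local system has
monodromy $-1$ across the interval. The quotient $Z/S^1$ is the flag manifold
of ordered pairs of poles. Its cohomology is
$\Z[x_1,x_2]/(x_1^2+x_1x_2+x_2^2,\,x_1^3)$, and the circle bundle $Z$ has
Euler class $x_1-x_2$.

The fixed set of $\Z/2$ in $L^{2\tau}$ is $L^\tau$ with the circle acting at
double speed, and the local system is trivial on double covers. By classical
localization, $T^{2\tau}_{[1]}(\Z_2)$ is the Tate homology of this space with
trivial coefficients. By definition, $T^\tau_{[2]}(\Z_2)$ is its Tate homology
with twisted coefficients.

We compute in Tate cohomology and set $U=1$. With $x=x_1$ and $x_2=x-2$, the
Tate cohomology of $Z$ is
$$
 B=\Z_2[x]/(3x^2-6x+4,\,x^3)=(\Z/8)[x]/(x^2-2x+4).
$$
The torsion in the two cases is the cokernel of the map
$\Z_2[x]/x^3\to B$ sending $P$ to $P(x)\mp P(x-2)$. The images of $1,x,x^2$
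are $0,2,4x-4$ in the first case and $2,2x-2,4$ in the second. So the torsion
is $\Z/2\oplus\Z/4$ for $T^{2\tau}_{[1]}(\Z_2)$ and $\Z/2\oplus\Z/2$ for
$T^\tau_{[2]}(\Z_2)$. We make no claim about the direct limits.

\appendix

\section{The class of the obstruction bundle}

Let $\widetilde S$ be the compact space of pairs $(\gamma,w)$ which lie on a
fixed trajectory, including the rest points. The quotient
$S=\widetilde S/S^1$ carries a flow $b\mapsto b\cdot s$. A point of $|\CC|$ is
given by morphisms $x_i\colon a_{i-1}\to a_i$, $1\leq i\leq l$, and
barycentric coordinates $t_0,\dots,t_l$. Send it to the point of the broken
trajectory $x_1\cdots x_l$ at which $\Phi=\sum t_i\Phi(a_i)$. This defines a
map $\pi\colon|\CC|\to S$, covered by a map of circle bundles. Composing the
latter with $(\gamma,w)\mapsto\gamma(0)$ gives
$\ev\colon|\widetilde\CC|\to V\simeq W$.

\begin{prop}\label{prop:index}
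There is an integer $d$ such that $[O_j]=d\cdot\tr(\ev^*\alpha)$ for all $j$.
\end{prop}

We use two classical results. By Harris' form of Bott periodicity \cite{Ha},
the class $[O_j]\in K^1(|\CC|)$ is represented, up to a universal sign, by the
unitaries $\exp(2\pi iB)$, where $B$ acts on $O_j(x_i)$ by the scalar
$t_i+\dots+t_l$. By the index theorem for self-adjoint families
\cite[Section 3]{APS}, the class in $K^1$ of a family of self-adjoint elliptic
operators along the fibres of a principal circle bundle is, up to a universal
sign, $\tr([\Pi_+]-[\Pi_-])$. Here $\Pi_\pm$ are the positive eigenbundles of
the symbol at the two unit covectors. The deformation below follows the
pattern of Roe's index theorem for partitioned manifolds \cite{Ro}.

\textbf{Proof: }
{\bf Step 1. }
Multiplication by $e^{\pm2\pi ijt/p}$ identifies the $j$-th component of the
normal fields along $\gamma$, tensored with $q^{-j}$, with the $1$-periodic
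sections of $\gamma^*TV\otimes_\R\C$. On this component $D_v$ is
$\nabla_s+A(b\cdot s)$ up to terms of order zero, where $A(b)$ is a
self-adjoint operator with leading term $\pm J\nabla_t$. The bundles $\Pi_\pm$
are $TV$ and $\overline{TV}$. So the index theorem gives
$\pi^*[A]=\pm\tr(\ev^*\alpha)$, with a sign independent of $j$.

{\bf Step 2. }
We turn the constraints into differential equations. For each level $c$ add an
unknown $\zeta_c\colon\R\to E_j$, and for $b\in S$ put
$$
 T_b(\xi,\zeta):=\Bigl(D_v\xi,\
 \bigl(\zeta_c'+(\Phi-c)\zeta_c-\beta(\Phi-c)\,d\phi(\xi)\bigr)_c\Bigr).
$$
The coefficients are evaluated at $b\cdot s$, and $\beta$ is a narrow bump
function at $0$. If the trajectory does not cross $c$, then $\p_s+\Phi-c$ is
invertible. If it does, this operator is injective and its image is the kernel
of integration against a positive function. Eliminating $\zeta$ thus gives the
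$j$-th component of $L_x$, with evaluation at $s_c$ replaced by an average
over a short interval. This is a uniformly small change in operator norm. So
$T_b$ is injective, and its cokernels form a bundle system isomorphic to
$O_j$.

Moreover, $T_b$ is bounded below uniformly in $b$. Otherwise there would be
unit vectors whose images tend to zero. By nondegeneracy of the rest points, a
definite part of their norm would stay near the crossing times, and a limit
would lie in the kernel of some $T_b$.

{\bf Step 3. }
Let $\Pi_b$ be the orthogonal projection of $L^2\oplus L^2$ onto the graph of
$T_b^*$, and let $\chi$ be the characteristic function of $\{s<0\}$. Up to a
constant projection, $\Pi_b$ is the inverse of the elliptic operator
$\left(\begin{smallmatrix}1&T_b\\T_b^*&-1\end{smallmatrix}\right)$, whose
square is at least $1$. This inverse is locally compact. Conjugation with
small exponential weights shows that it decays exponentially off the diagonal
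in $s$. Hence $[\Pi_b,\chi]$ is compact, and it varies continuously in norm
when the coefficients vary boundedly and locally uniformly. Since
$e^{2\pi i\lambda}-1$ is divisible by $\lambda-\lambda^2$, the unitaries
$$
 g(b):=\exp(2\pi i\,\Pi_b\chi\Pi_b)
$$
form a norm continuous family of compact perturbations of the identity. They
define a class $[g]\in K^1(S)$. This construction does not require $T_b$ to be
Fredholm, so we may deform the operators freely. We do so in two ways.

First, multiply $T_b$ by a constant tending to infinity. By the uniform lower
bound, $\Pi_b$ converges uniformly in norm to the projection onto
$\ker T_b^*\oplus L^2$. So $\pi^*[g]$ is represented by $\exp(2\pi iB')$,
where $B'$ is the compression to $\bigoplus O_j(x_i)$ of the characteristic
function of $\{\Phi>\sum t_i\Phi(a_i)\}$. Both $B$ and $B'$ equal $1$ on
$O_j(x_1)$ when $t_0=0$ and equal $0$ on $O_j(x_l)$ when $t_l=0$. Both are
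compatible with composition when another $t_i$ vanishes. Linear interpolation
between them therefore gives $\pi^*[g]=\pm[O_j]$.

Second, deform the terms of order zero until
$T_b=\nabla_s+(A\oplus1)(b\cdot s)$, and then slow the flow down to zero. We
arrive at the translation invariant operator $\p_s+A(b)\oplus1$. Now
$g(b)=g_0(A(b)\oplus1)$ by functional calculus, where $g_0(\lambda)$ is the
unitary attached to the scalar operator $\p_s+\lambda$. It tends to the
identity as $\lambda\to\pm\infty$. So $g_0$ is a loop in the stable unitary
group, and it is homotopic to a power $d_0$ of the standard generator. Hence
$[g]=d_0[A]$, with $d_0$ independent of all data.

Together with Step 1 this proves the formula in $K^1(|\CC|)$, and therefore in
its subgroup $bu^1(|\CC|)$. \hfill$\square$

\end{document}
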